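\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Ach}{\mathsf{Ach}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}

\title{Multiple-Environment Stochastic Games:\\
A Fully Polynomial Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

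\begin{document}
\maketitle

\begin{abstract}
We extend multiple-environment Markov decision processes to stochastic games in
which both the controller and an adversary hold private information about a
fixed hidden environment. For a fixed number of environments, we show that the
hidden information can be removed at polynomial cost: up to an error
$\epsilon$, a turn-based parity game of this kind reduces to an ordinary
stochastic parity game of size polynomial in the input size, in $1/\epsilon$,
and in the inverse of the smallest difference between transition probabilities
of two environments. The same holds for concurrent games with boundedly many
actions. With a recent algorithm for ordinary games, this gives a fully
polynomial approximation scheme when probabilities are written in unary. For
binary inputs, we prove EXPTIME-hardness with two environments.
\end{abstract}

\section{Introduction}
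A \emph{multiple-environment Markov decision process (MEMDP)} is a finite family
of MDPs on the same states and actions. A controller must perform well without
being told which member of the family it is running in. Raskin and
Sankur~\cite{RS14} introduced the model to obtain algorithms for synthesis under
partial information, since for partially observable MDPs even the approximation
of reachability values is undecidable~\cite{MHC03}. They showed that with two
environments the qualitative problems are polynomial, and that the quantitative
ones can be approximated in double exponential space.

This leaves two questions about hidden information that does not change over
time. Is the quantitative analysis efficient when there are few environments?
And does it remain possible in the usual setting of synthesis, where the
controller plays against an adversary?

\paragraph{Multiple-Environment Games}
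We consider stochastic games whose transition probabilities depend on a hidden
environment. Each player receives a private signal about the environment at the
start, and then observes all states and actions. As an example, take a defender
who knows which of its servers is a decoy, facing an attacker who knows which
exploit it owns. The defender has to protect the real server without giving it
away, and has to be safe against each kind of attacker.

The approximation algorithms for MEMDPs use the fact that information comes only
from chance, in steps of a size fixed by the input. In a game, the players decide
how fast information is revealed. A strategy may leak an arbitrarily small amount
in each of arbitrarily many rounds, and there is no discount factor to limit the
effect. So it is not clear that any finite set of beliefs is sufficient.

\paragraph{Results}
We show that polynomially many beliefs are sufficient. Let $k$ be the number of
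environments, $m$ the number of actions at states where both players move, and
$\eta$ the smallest nonzero difference between the probabilities of a transition
in two environments. We reduce the $\epsilon$-approximation of a
multiple-environment parity game $\calM$ to that of one parity game with complete
information, of size
\[
  \bigl(|\calM|/(\epsilon\eta)\bigr)^{\poly(k,m)} .
\]
The reduction preserves turn-based games. It follows that in these games
polynomial memory suffices for $\epsilon$-optimal play when $k$ is fixed and
$1/\eta$ is polynomial. By the polynomial-time algorithm of~\cite{Poly26} for
games with complete information, the bound above also bounds the time needed to
approximate $\calM$. Finally, we show that the problem is EXPTIME-hard for $k=2$
when all numbers are in binary. Hence the polynomial dependence on
$1/(\epsilon\eta)$ cannot be made polylogarithmic. Our exponents are large, and we
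have not tried to optimize them.

\paragraph{Related Work}
For MEMDPs with arbitrarily many environments, almost-sure
winning~\cite{VJJ23,SVJ24} and limit-sure winning~\cite{CDRS25} are
PSPACE-complete. The value can be approximated in double exponential
space~\cite{CDRS25}. Bordais and Raskin~\cite{BR26} improved this to EXPSPACE, and
to PSPACE for unary probabilities. Our preprocessing step follows their idea of
discarding environments that have become unlikely. These works have no adversary
during the play. Hidden stochastic games with symmetric information can be
approximated under a Doeblin condition~\cite{CLSZ26}. Such a condition makes the
past be forgotten, whereas our hidden parameter persists.

In game theory, our model is that of stochastic games with incomplete
information. The use of the martingale of posteriors goes back to Aumann and
Maschler~\cite{AM95}. These games need not be determined~\cite{Sor84}, so we study
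what the controller can guarantee. For tail-measurable payoffs, this guarantee was
characterized in~\cite{BLS25} for repeated games with one informed player. The
closest precedent for our construction is Ziliotto's approximation of belief
dynamics in absorbing games with long-run average payoffs~\cite{Zil24}. We allow
an arbitrary state graph, and our main concern is the size of the approximation.

An uninformed controller facing an informed adversary has several objectives at
once. Keeping a vector of promised payoffs in memory is a standard technique for
such problems~\cite{CFKSW13}, and Ashok et al.~\cite{ACKWW20} approximate the Pareto
set of turn-based games with several reachability objectives.

Our analysis borrows two tools from partial differential equations: the doubling
of variables used in comparison principles~\cite{CIL92}, and touching by
paraboloids combined with a covering argument, as in~\cite{Sav07}. We prove
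everything that we need about them.

\section{Definitions}
\label{sec:definitions}
We write $\calD(X)$ for the set of distributions on a finite set $X$, and
$|\cdot|$ for the Euclidean norm. Each occurrence of $\poly(\cdot)$ stands for
some fixed polynomial.

\textit{Arenas and Strategies}~
An \emph{arena} $\calA=(S,A,B,\delta)$ has a finite set $S$ of states, finite
nonempty sets $A(s)$ and $B(s)$ of actions for the \emph{controller} and the
\emph{adversary}, and distributions $\delta(s,a,b)\in\calD(S)$. It is
\emph{turn-based} if at each state one of the players has a single action. A
\emph{run} is a sequence $s_0a_0b_0s_1\ldots$, and a \emph{history} is a prefix of
a run ending in a state. A \emph{strategy} maps histories to distributions on
available actions. Strategies $\sigma,\tau$ of the two players and a state $s$
determine a measure $\pr_s^{\sigma,\tau}$ on runs.

By Kuhn's theorem, we may describe strategies as procedures with private memory
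and private randomness. We will use the following consequence. Suppose that after
each round, side information is generated from the past by a fixed random rule.
An adversary who reads it induces the same measure on runs as some ordinary
strategy, since he could have generated it himself.

\textit{Objectives}~
An \emph{objective} is a Borel set $\Phi$ of runs. A \emph{parity objective}
assigns integer priorities to states, and contains the runs whose least recurring
priority is even. Reachability and safety are special cases, once the target or
unsafe states are made absorbing. An objective, or a function on runs, is
\emph{prefix-independent} if it is unaffected by deleting the first round. The
\emph{value} of $s$ is $\sup_\sigma\inf_\tau\pr^{\sigma,\tau}_s[\Phi]$.

We recall two results on parity objectives. They are used only in
Corollaries~\ref{cor:memory} and~\ref{cor:fptas}.

\begin{theorem}[\cite{CJH04}]\label{thm:memoryless}
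In a turn-based arena with a parity objective, the controller has a pure
memoryless strategy that is optimal from every state.
\end{theorem}

\begin{theorem}[{\cite[Appendix C]{Poly26}}]\label{thm:solver}
The values of an arena with rational probabilities and a parity objective can be
approximated within $\epsilon$ in time polynomial in its size and in $1/\epsilon$.
\end{theorem}

The source of Theorem~\ref{thm:solver} is a recent preprint. The earlier bound for
this problem is TFNP[NP]~\cite{ACSS24}, and our reduction can be combined with
either result.

\section{Multiple-Environment Games}
\label{sec:meg}
A \emph{multiple-environment game (MEG)} $\calM$ consists of a set $E$ of $k$
environments, an arena $(S,A,B,\delta_e)$ for each $e\in E$, and an initial state
$s_0$. Each environment $e$ has a \emph{controller type} $i(e)\in I$, an
\emph{adversary type} $j(e)\in J$, and a weight $\mu(e)\ge0$. We assume that all
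types occur, and that $\sum_{e:j(e)=j}\mu(e)\le1$ for each $j$. Each player knows
his own type. Thus a strategy of the controller is a family
$\sigma=(\sigma^i)_{i\in I}$. For an objective $\Phi$, its \emph{guarantee} against
type $j$ is
\[
 \Val_j(\sigma)=\inf_\tau\sum_{e:\,j(e)=j}\mu(e)\,
   \pr_{e,s_0}^{\sigma^{i(e)},\tau}[\Phi].
\]

\begin{definition}
The \emph{$\epsilon$-gap problem} takes a MEG, a parity objective and rationals
$\epsilon\in(0,1)$ and $\alpha_j\in[0,1]$ for $j\in J$. The answer must be YES if
some $\sigma$ satisfies $\Val_j(\sigma)\ge\alpha_j$ for all $j$. It must be NO if no
$\sigma$ satisfies $\Val_j(\sigma)\ge\alpha_j-\epsilon$ for all $j$. Otherwise, both
answers are allowed.
\end{definition}

The gap problem of~\cite{RS14} is the case where the adversary has no choices,
$|I|=1$, $J=E$ and $\mu=1$. If $\mu$ is a prior distribution on $E$, then
$\sup_\sigma\sum_j\Val_j(\sigma)$ is the maxmin value of the Bayesian game. It can
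be approximated by solving the gap problem for $(k/\epsilon)^{O(k)}$ vectors
$\alpha$.

We denote by $|\calM|$ the size of the instance in binary. Let $m\ge2$ bound
$|A(s)|$ and $|B(s)|$ at the states where both exceed $1$; for turn-based games,
$m=2$. Let $\eta$ be the least nonzero number of the form
$|\delta_e(s,a,b)(s')-\delta_{e'}(s,a,b)(s')|$, or $1$ if there is none. For unary
probabilities, $1/\eta$ is polynomial in the length of the input.

\textit{Results}~ We prove the following.

\smallskip
(A) The gap problem reduces, in time $(|\calM|/(\epsilon\eta))^{\poly(k,m)}$, to
approximating the value of a parity game with complete information
(Theorem~\ref{thm:main}).

\smallskip
(B) In turn-based MEGs, $(|\calM|/(\epsilon\eta))^{\poly(k)}$ memory states suffice
to meet any achievable thresholds up to $\epsilon$ (Corollary~\ref{cor:memory}).

\smallskip
(C) For fixed $k$ and $m$, the gap problem is solvable in time polynomial in
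$|\calM|$, $1/\epsilon$ and $1/\eta$. In general it is in EXPTIME
(Corollary~\ref{cor:fptas}).

\smallskip
(D) The gap problem is EXPTIME-hard for turn-based MEGs with two environments and
a reachability objective (Theorem~\ref{thm:hard}).

\paragraph{Preprocessing}
We first move the dependence on the environment from the transitions to the
payoffs. A \emph{typed arena} is an arena together with prefix-independent Borel
functions $f_{ij}$ from runs to $[0,1]$, for $i\in I$ and $j\in J$.

\begin{lemma}\label{lem:preprocess}
Given $\calM$, a parity objective $\Phi$ and $\epsilon$, one can construct a typed
arena in time $(|\calM|/(\epsilon\eta))^{O(k)}$, whose strategies correspond to those
of $\calM$, such that for all $\sigma$ and $j$,
\[
 \Val_j(\sigma)-\frac{\epsilon}{2}\ \le\
 k\inf_\tau\sum_{i\in I}\expect^{\sigma^i,\tau}[f_{ij}]\ \le\ \Val_j(\sigma).
\]
Each player has at most $m$ actions per state, and each distribution has at most
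two successors. The arena is turn-based if $\calM$ is.
\end{lemma}
\begin{proof}
Let $\epsilon_1=\epsilon/(4k)$, and choose $\xi\le\epsilon_1^3\eta^2/16$ as large as
possible with $1/\xi$ a multiple of $k$. The states are the pairs $(s,w)$, where
$w\in[0,1]^E$ has entries in $\xi\mathbb{Z}$ that sum to at most $1$. Initially
$w_e=1/k$ for all $e$. Under actions $a,b$, the next state $s'$ is drawn from
\[
 \hat\delta=\sum_ew_e\,\delta_e(s,a,b)\Big/\sum_ew_e .
\]
Put $w''_e=w_e\,\delta_e(s,a,b)(s')/\hat\delta(s')$. The next weight $w'_e$ is
$w''_e$ rounded down to a multiple of $\xi$, and replaced by $0$ if it is below
$\epsilon_1$. If $w=0$, we follow an arbitrary fixed environment and keep $w=0$. The
weights are a function of the history, so strategies correspond. Fix strategies for
both players, and let $\hat\pr$ be the resulting measure.

Call a round \emph{informative} if two environments of positive weight have
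different distributions in it. Other rounds leave $w$ unchanged. We have
$\hat\expect[w''_e]=w_e$ in every round. In an informative round, some $e$ with
$w_e\ge\epsilon_1$ and some $s'$ satisfy
$|\delta_e(s,a,b)(s')-\hat\delta(s')|\ge\eta/2$. So $w''_e$ has variance at least
$\epsilon_1^2\eta^2/4$. Rounding decreases $|w|^2$ by at most $2\xi$ per informative
round, and replacements by $0$ decrease it by at most $k\epsilon_1^2\le1$ in total.
As $|w|^2\le1$, the expected number of informative rounds is at most
$16/(\epsilon_1\eta)^2$. Thus $w$ is almost surely eventually constant. Its lower
limit $w(\infty)$ satisfies
\[
 \hat\expect[w_e(\infty)]\ge\frac1k-\frac{16\,\xi}{(\epsilon_1\eta)^2}-\epsilon_1
 \ge\frac1k-2\epsilon_1 .
\]

By induction, $w_e(g)\hat\pr[g]\le\pr_e[g]/k$ for every history $g$. Since $w_e$ is a
bounded supermartingale, the measure $k\,w_e(\infty)\hat\pr$ is at most $\pr_e$ on
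cylinders, hence on all Borel sets. Its total mass is at least $1-\epsilon/2$. The
inequalities follow for
\begin{equation}\label{eq:payoff}
 f_{ij}=\one_\Phi\sum_{e:\,i(e)=i,\ j(e)=j}\mu(e)\,w_e(\infty).
\end{equation}

Finally, replace each distribution by a binary tree of coin tosses. At states where
only one player has a choice, replace this choice by a binary tree as well. The new
states inherit $w$ and the priority from the state where the round began. This does
not affect guarantees.
\end{proof}

\paragraph{Overview}
In Section~\ref{sec:claims}, we view a strategy of the controller as a martingale of
\emph{claims}, each made of a posterior on her type and a vector of promised
payoffs. Restricting the claims to a grid gives a finite game with complete
information. The difficulty is to show that the restriction costs little. Rounding
each step at random is not enough, because it adds variance in proportion to the
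total length of the steps, and this length may be unbounded.

We will instead ignore small steps and follow only large ones. To justify this, we
look at a place where the grid game is furthest behind the true game, and show that
the controller could do better there. The place must be chosen with care, because
values at different states can interlace at many scales. Section~\ref{sec:contact}
finds a place with no such interlacing below an inverse polynomial scale; this is the
source of the polynomial bound. Section~\ref{sec:grid} carries out the comparison, and
Section~\ref{sec:quantitative} derives (A)--(D).

\section{The Claim Game}
\label{sec:claims}
Fix a typed arena $\calA$ with $n$ states. Let $d=|I|+|J|$ and
$D=\calD(I)\times[0,1]^J$. A \emph{claim} is a point $x=(p,z)\in D$. It is
\emph{achievable} at $s$, written $x\in\Ach(s)$, if some $\sigma=(\sigma^i)$ satisfies
\[
 \sum_ip_i\,\expect_s^{\sigma^i,\tau}[f_{ij}]\ge z_j
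 \qquad\text{for all $j$ and $\tau$.}
\]
A run $\rho$ \emph{honours $x$ up to $\epsilon$} if
$\sum_ip_if_{ij}(\rho)\ge z_j-\epsilon$ for all $j$. A run that honours $x$ up to $0$
honours any other claim $y$ up to $\|y-x\|_1$.

We use the following standard fact about posteriors. If measures $\pr^i,\pr$ on runs
satisfy $p_i\pr^i[g]=p_i(g)\pr[g]$ for all histories $g$, then $p_i(\cdot)$ is a
$\pr$-martingale, and its limit $p_i(\infty)$ is the density of $p_i\pr^i$ with respect
to $\pr$.

\begin{lemma}\label{lem:martingale}
Let $x\in\Ach(s)$. There are a single strategy $\bar\sigma$ and claims
$x(g)=(p(g),z(g))$, for the histories $g$ from $s$ compatible with $\bar\sigma$, with
$x(s)=x$ and the following properties.
\begin{enumerate}
\item The claim $x(g)$ is achievable at the last state of $g$.
\item The vector $p(gabs')$ depends only on $g$ and $a$. For each $g$ and $b$, the mean
of $x(gabs')$ is $x(g)$ when $a$ is drawn from $\bar\sigma(g)$ and $s'$ from $\delta$.
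\item Against every $\tau$, almost surely the claims converge and the run honours their
limit up to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ achieve $x=(p,z)$. Let $p(g)$ be the posterior on $i$ after $g$, when $i$ is
drawn from $p$ and $\sigma^i$ is played. Put $\bar\sigma(g)=\sum_ip_i(g)\sigma^i(g)$.
Property 2 for $p$ is Bayes' rule.

Let $\beta_j(g)$ be the infimum over $\tau$ of the expected value of $f_{ij}$ when the play
continues from $g$, with $i$ drawn from $p(g)$. The adversary can play $b$ and then reply
almost optimally. Hence $\beta_j(g)\le\bar\beta_j(g,b)$, where $\bar\beta_j(g,b)$ is the
mean of $\beta_j(gabs')$. Define
\[
 z_j(gabs')=z_j(g)\,\beta_j(gabs')/\bar\beta_j(g,b),
\]
with value $0$ if the denominator is $0$. By induction, $0\le z_j(g)\le\beta_j(g)$. This
gives properties 1 and 2.

Under $\pr^{\bar\sigma,\tau}_s$, the claims form a bounded martingale, and
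\[
 \expect\Bigl[\sum_ip_i(\infty)f_{ij}\Bigm|g\Bigr]\ge\beta_j(g)\ge z_j(g).
\]
Property 3 follows from L\'evy's zero-one law.
\end{proof}

Let $1/h$ be an integer. A \emph{grid claim} is a claim whose entries are multiples of
$h$. Each claim is the mean of a random grid claim at distance at most $\sqrt d\,h$, where
$p$ and $z$ are rounded independently. We call this \emph{random rounding}.

\begin{definition}
A \emph{move} at $s$ is a triple $(a,p',\zeta)$, where $a\in A(s)$, $p'\in\calD(I)$ is on
the grid, and $\zeta$ assigns a grid vector in $[0,1]^J$ to each pair $(b,s')$ with
$\delta(s,a,b)(s')>0$. For a grid claim $y=(p,z)$, a \emph{split} at $(s,y)$ is a
distribution $\nu$ on moves such that
\[
 \expect_\nu[p']=p,\qquad
 \expect_\nu\Bigl[\sum_{s'}\delta(s,a,b)(s')\,\zeta(b,s')\Bigr]=z
 \quad\text{for all $b\in B(s)$.}
\]
The splits form a nonempty polytope. The \emph{claim game} $\calH(h,\epsilon)$ has the
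states $(s,y)$. The controller chooses a vertex $\nu$ of this polytope, and the adversary
simultaneously chooses $b\in B(s)$. Then $(a,p',\zeta)$ is drawn from $\nu$, the state $s'$
is drawn from $\delta(s,a,b)$, and the play goes to $(s',(p',\zeta(b,s')))$. The controller
wins if the claim is eventually constant and the underlying run of $\calA$ honours it up to
$\epsilon$.
\end{definition}

States of the claim game also record the last action $a$. This has no influence on the
future, and we omit it from the notation. By randomizing, the controller can play any
split. Under all strategies, the claims form a martingale with finitely many values, so they
are almost surely eventually constant.

Let $W(s,y)$ be the value of $(s,y)$. By prefix-independence,
\[
 W(s,y)=\max_\nu\min_b\expect[W(s',y')],
\]
where $\nu$ ranges over splits. If $y$ is a convex combination of grid claims, the same
combination of their optimal splits is a split at $(s,y)$. Hence $W(s,\cdot)$ coincides on
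the grid with its concave envelope. We also write $W(s,\cdot):D\to[0,1]$ for this envelope.

\begin{lemma}\label{lem:sound}
Let $y=(p,z)$ be a grid claim with $W(s,y)>1-2\epsilon$. Then some $\sigma$ satisfies
$\sum_ip_i\expect_s^{\sigma^i,\tau}[f_{ij}]\ge z_j-3\epsilon$ for all $j$ and $\tau$.
\end{lemma}
\begin{proof}
Let $\pi$ win with probability at least $1-2\epsilon$ from $(s,y)$. A type $i$ with $p_i>0$
simulates a history $g$ of the claim game. She draws $\nu$ from $\pi(g)$, and then draws the
move $(a,p',\zeta)$ with probability
\[
 \nu(a,p',\zeta)\,p'_i/p_i(g).
\]
These numbers sum to $1$, and they keep $p_i(g)$ positive. She plays $a$, observes $b$ and
$s'$, and extends $g$ accordingly.

A strategy $\tau$ in $\calA$ is also a strategy in the claim game. By induction, the measure
$\pr^i$ on simulated runs satisfies $p_i\pr^i[g]=p_i(g)\pr^{\pi,\tau}[g]$. Therefore
\[
 \sum_ip_i\expect^{\sigma^i,\tau}[f_{ij}]
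 =\expect^{\pi,\tau}\Bigl[\sum_ip_i(\infty)f_{ij}\Bigr]
 \ge\expect^{\pi,\tau}[z_j(\infty)]-3\epsilon=z_j-3\epsilon.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:turn}
At states with $|A(s)|=1$, we may let the adversary announce $b$ before the controller
chooses $\nu$. This can only increase values. Lemma~\ref{lem:sound} still holds, because in
such a round the simulation can wait until $b$ and $s'$ are known. If $\calA$ is turn-based,
this variant of the claim game is turn-based.
\end{remark}

\section{Flat Contact Points}
\label{sec:contact}
This section does not involve games, and its notation is local. We write points of
$\R^d\times\R^d$ as $u=(y,v)$. A \emph{fibre} is a set on which $y$ is constant.

\begin{proposition}\label{prop:contact}
Let $\Omega\subseteq\R^d\times\R^d$ be compact and convex, and let $0<\gamma\le1\le C$. Let
$\phi=\max_{1\le s\le n}\phi_s$, where each $\phi_s:\Omega\to\R$ is continuous and concave on
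every fibre, and $\phi_s+C|\cdot|^2$ is convex. Suppose that $u_0$ maximizes
$\phi(y,v)-C|v|^2+\gamma|y|^2$, and that the closed ball $B(u_0,r_0)$ is in the interior of
$\Omega$. Then there are $u^*\in B(u_0,r_0)$, a linear form $\ell$, and numbers $\mu'>0$,
$\Lambda'$, $r$ with
\[
 C\le\Lambda'\le(2C/\gamma)^{\poly(d)},\qquad
 r_0\ge r\ge\frac{r_0}{n}\,\Bigl(\frac{\gamma}{2C}\Bigr)^{\poly(d)},
\]
such that
\begin{align}
 \phi(u^*+(y,v))&\le\phi(u^*)+\ell(y,v)+\Lambda'|v|^2-\mu'|y|^2
   &&\text{whenever defined,}\label{eq:global}\\
 \phi(u^*+(0,v))&\le\phi(u^*)+\ell(0,v)+\gamma|v|^2
   &&\text{for }|v|\le r.\label{eq:local}
\end{align}
\end{proposition}

The point $u_0$ already satisfies a bound like~\eqref{eq:global}. The new property
is~\eqref{eq:local}: along the fibre of $u^*$, the curvature $C$ is replaced by $\gamma$, on a
ball that is only polynomially small. We find $u^*$ by zooming in repeatedly. Each step improves
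the quadratic upper bound by a constant factor, so there are logarithmically many steps. A step
may shrink the scale a lot, but it then reduces the number of relevant functions $\phi_s$ in
proportion.

\subsection{Nodes}
For a symmetric $d\times d$ matrix $X$, let $\langle X\rangle=|X|+\gamma\,\mathrm{Id}$, where $|X|$
is the matrix absolute value. We identify quadratic forms with symmetric matrices, ordered by
$\preceq$.

\begin{lemma}\label{lem:matrix}
Let $X'=X+Y$ with $-\kappa\langle X\rangle\preceq Y\preceq\kappa\langle X\rangle$ and
$\kappa\le1/(4d)$. Then $\langle X\rangle\preceq2d\langle X'\rangle$ and
$\langle X'\rangle\preceq2d\langle X\rangle$.
\end{lemma}
\begin{proof}
We prove the first inequality assuming only $\kappa\le1/2$. The second then follows by exchanging
$X$ and $X'$. Let $x$ be a unit eigenvector of $X'$ with eigenvalue $\lambda$. Choose a symmetric
orthogonal matrix $O$ that commutes with $X$ and satisfies $O(X-\lambda)=|X-\lambda|$. Then
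\[
 x^\top|X-\lambda|x=-(Ox)^\top Yx\le\kappa\,x^\top\langle X\rangle x .
\]
Since $\langle X\rangle\preceq|X-\lambda|+|\lambda|+\gamma$, we get
$x^\top\langle X\rangle x\le2(|\lambda|+\gamma)=2x^\top\langle X'\rangle x$. For an arbitrary vector,
expand it in an eigenbasis of $X'$ and apply Cauchy--Schwarz.
\end{proof}

We fix the constants
\begin{gather*}
 M=1024d^3,\qquad \theta=\frac1{1000\,dM},\qquad \kappa=\frac{\theta M}{16},\qquad
 L=\Bigl\lceil\frac{3d}{\theta}\log\Bigl(1+\frac C\gamma\Bigr)\Bigr\rceil,\\
 \bar C=2^{L+1}C,\qquad \mu=2^{-L}\gamma,\qquad \nu=(\mu/C)^{d/2},\qquad
 \Lambda'=4\bar C^2/\mu,\qquad\mu'=\mu/4 .
\end{gather*}
Let $Q_y$ and $Q_v$ denote the diagonal blocks of a quadratic form $Q$ on $\R^d\times\R^d$. We say that
$Q$ has \emph{level} $i$ if $\|Q\|+\gamma\le2^{i+1}C$ and $Q_y\preceq-2^{-i}\gamma\,\mathrm{Id}$. Put
$Q^+(y,v)=\Lambda'|v|^2-\mu'|y|^2$. Every form of level $L$ satisfies
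\[
 Q(y,v)\le-\tfrac\mu2|y|^2+(2\bar C^2/\mu+\bar C)|v|^2,
\]
so $Q\prec Q^+$. Define $\bar\phi\ge\phi$ as $Q^+$ plus the concave envelope of $\phi-Q^+$ on $\Omega$.

\begin{lemma}\label{lem:touch}
Let $q$ be a quadratic polynomial whose quadratic part $Q$ has level $L$. Suppose that $\bar\phi\le q$
near an interior point $u$, and $\bar\phi(u)=q(u)$. Then $\phi(u)=q(u)$, and~\eqref{eq:global} holds at $u$
with $\ell=\nabla q(u)$. Moreover, $Q\succeq-C\,\mathrm{Id}$, and some $s$ satisfies
$\phi_s(u+(y,0))\ge q(u+(y,0))-C|y|^2$ whenever this is defined.
\end{lemma}
\begin{proof}
The concave function $\bar\phi-Q^+$ is touched from above at $u$ by the strictly concave function $q-Q^+$.
So it lies everywhere below the tangent plane of $q-Q^+$ at $u$, and it is not affine on any segment having
$u$ in its relative interior. A concave envelope agrees with the original function at such a point. This
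proves the first two assertions.

Take $s$ with $\phi_s(u)=q(u)$. The convex function $\phi_s+C|\cdot|^2$ is touched from above at $u$ by a
smooth function, so $\phi_s(u+u')\ge q(u)+\nabla q(u)\cdot u'-C|u'|^2$. The other assertions follow, using
$Q_y\prec0$.
\end{proof}

For a form with $Q_y\prec0$, define a metric and a potential by
\[
 G(Q)=\begin{pmatrix}-Q_y&0\\0&\langle Q_v\rangle\end{pmatrix},\qquad
 \Psi(Q)=\tr F(Q_v)-\log\det(-Q_y),
\]
where $F(t)=\mathrm{sign}(t)\log(1+|t|/\gamma)$. Since $F'(t)=1/(|t|+\gamma)$, the derivative of $\Psi$ at $Q$
in a direction $Y$ is $\tr(G(Q)^{-1}Y)$.

\begin{definition}
A \emph{node} of level $i\le L$ consists of a point $u$, a radius $R>0$, and a quadratic polynomial $q$ whose
quadratic part $Q$ has level $i$. We require that the ellipsoid
$\calE=\{u+u':u'^\top G(Q)u'\le R^2\}$ lies in $B(u_0,r_0)$, that $\bar\phi\le q$ on $\calE$, and that
$\bar\phi(u)=q(u)$.

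Let $N(y)$ be the number of indices $s$ such that $\phi_s\ge q-R^2$ at some point of $\calE$ on the fibre of
$y$. The \emph{crowding} $\calN$ of the node is the average of $N(y)$ over the projection of $\calE$ on the
$y$-coordinates.
\end{definition}

Clearly $\calN\le n$. By Lemma~\ref{lem:touch} and $-Q_y\succeq\mu\,\mathrm{Id}$, we have $N(y)\ge1$ on the
projection of $\calE$ shrunk by the factor $\sqrt{\mu/C}$. Thus
\begin{equation}\label{eq:crowding}
 \nu\le\calN\le n .
\end{equation}

\subsection{Zooming In}
\begin{lemma}\label{lem:zoom}
Consider a node of level $i<L$ such that $Q_v$ has an eigenvalue larger than $\gamma$. Then there is a node of
level $i+1$, with data $Q'$, $R'$, $\calN'$, such that
\[
 \Psi(Q')\le\Psi(Q)-\theta,\qquad \calN'/R'\le\Gamma\,\calN/R,
\]
where $\Gamma=(100M)^{2d}(4Md)^{d+1}$.
\end{lemma}
\begin{proof}
Write $G=G(Q)$. We use coordinates in which $\calE$ is the unit ball centred at $0$, obtained by applying
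$G^{1/2}/R$. They preserve fibres. Put $g=(\bar\phi-q)/R^2$ and $g_s=(\phi_s-q)/R^2$. On the unit ball,
$g_s\le g\le0$, and $g(0)=0$. On each fibre, $g_s+X$ is concave, where $X$ is the form
$\langle Q_v\rangle^{-1/2}Q_v\langle Q_v\rangle^{-1/2}$. We have $X\succeq-\mathrm{Id}$, and $X$ has a unit
eigenvector $e$ with eigenvalue at least $1/2$. We normalize the measure $dy$ so that the unit ball of $\R^d$ has
measure $1$. Then $\calN=\int N(y)\,dy$.

\smallskip
\textbf{(A family of balls)}
For $a\in B(0,1/10)$, let $u_a$ maximize $g(u)-\theta|u-a|^2$ over the unit ball. Comparison with $u=0$ gives
$|u_a|\le1/5$. The paraboloid
\[
 P_a(u)=g(u_a)-\theta|u_a-a|^2+\theta|u-a|^2
\]
satisfies $P_a\ge-\theta$, and it touches $g$ from above at $u_a$. The form $Q+\theta G$ has level $i+1$, so
Lemma~\ref{lem:touch} applies to $q+R^2P_a$ at $u_a$.

Fix $0<\tau_{\min}<\nu/(10^d(100M)^{2d}n)$. Let $\tau(a)\le1/5$ be the larger of $\tau_{\min}$ and
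\[
 \sup\{|a-a'|:\ a'\in B(0,1/10),\ |u_a-u_{a'}|\le|a-a'|/M\}.
\]
By the Vitali covering lemma, there are finitely many disjoint closed balls $B(a_j,M\tau_j)$, with
$\tau_j=\tau(a_j)$, whose fivefold enlargements cover $B(0,1/10)$. Write $u_j$ and $P_j$ for $u_{a_j}$ and
$P_{a_j}$. Comparing volumes gives
\begin{equation}\label{eq:vitali}
 \sum_j\tau_j^{2d}\ge(50M)^{-2d}.
\end{equation}
For $j\ne l$ we have $|a_j-a_l|>M(\tau_j+\tau_l)$. So the definition of $\tau_j$ gives
\begin{equation}\label{eq:separated}
 |u_j-u_l|>|a_j-a_l|/M>\tau_j+\tau_l .
\end{equation}

\smallskip
\textbf{(One ball is not crowded)}
Say that $s$ is \emph{present in ball $j$ at $y$} if $g_s\ge P_j-\tau_j^2/100$ at some point of
$B(u_j,\tau_j/4)$ on the fibre of $y$. Such an $s$ is counted in $N(y)$. Let $\calN_j$ be the integral over $y$ of
the number of indices present in ball $j$ at $y$. By Lemma~\ref{lem:touch}, some index is present whenever $y$ is
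within $\frac{\tau_j}{10}\sqrt{\mu/C}$ of the $y$-coordinate of $u_j$. Hence
\begin{equation}\label{eq:lower}
 \calN_j\ge\nu(\tau_j/10)^d .
\end{equation}

Fix $s$ and $y$. Suppose that $s$ is present at $y$ in balls $j\ne l$, with witnesses $x_j$ and $x_l$. Put
$\Delta=x_l-x_j$ and $\lambda=|u_j-u_l|$. By~\eqref{eq:separated}, $|\Delta|\ge3\lambda/4$ and
$|x_l-u_j|\le5\lambda/4$. The function $P_j-P_l$ is affine and nonpositive at $u_j$, and its gradient has norm
$2\theta|a_j-a_l|\le2\theta M\lambda$. So it is at most $\lambda^2/400$ at $x_l$. Consequently $g_s-P_j$ is at least
$-\tau_j^2/100$ at $x_j$, and at least $-\tau_l^2/100-\lambda^2/400$ at $x_l$. At their midpoint it is at most $0$.
Since $g_s-P_j+X$ is concave on the fibre,
\[
 \tfrac14X(\Delta)\le\tfrac12\bigl(\lambda^2/100+\lambda^2/400\bigr),
 \qquad\text{so}\qquad X(\Delta)\le|\Delta|^2/8 .
\]
Let $\Delta_\perp$ be the component of $\Delta$ orthogonal to $e$. We also have
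$X(\Delta)\ge\frac12|\Delta|^2-\frac32|\Delta_\perp|^2$. It follows that
\[
 |\Delta_\perp|\ge|\Delta|/2>(\tau_j+\tau_l)/4 .
\]
Thus the $(d-1)$-dimensional balls of radii $\tau_j/4$ around the projections of the witnesses on $e^\perp$ are
disjoint. They lie in the unit ball. So the sum of $(\tau_j/4)^{d-1}$, over the balls $j$ in which $s$ is present at
$y$, is at most $1$. (For $d=1$, there is at most one such ball.)

Summing over $s$ and integrating over $y$ gives $\sum_j\calN_j\tau_j^{d-1}\le4^{d-1}\calN$. By~\eqref{eq:vitali}, some
$j$ satisfies
\begin{equation}\label{eq:good}
 \calN_j\le(100M)^{2d}\,\calN\,\tau_j^{d+1}.
\end{equation}
Fix this $j$. Together with~\eqref{eq:lower} and $\calN\le n$, inequality~\eqref{eq:good} shows that
$\tau_j>\tau_{\min}$. So there is $a'$ such that $\tau=|a_j-a'|$ lies in $[\tau_j/2,\tau_j]$ and
$|u_j-u_{a'}|\le\rho$, where $\rho=\tau/M$.

\smallskip
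\textbf{(The new node)}
The affine function $P_j-P_{a'}$ is nonpositive at $u_j$ and nonnegative at $u_{a'}$. Hence it vanishes at a point $o$
with $|o-u_j|\le\rho$. Let $c$ be the unit vector along its gradient, put $t(u)=c\cdot(u-o)$, and let
$P=(P_j+P_{a'})/2$. Then
\[
 g\le\min(P_j,P_{a'})=P-\theta\tau|t|,
\]
with equality at $u_j$. Consider
\[
 \chi=g-P-\theta|u-o|^2+\kappa t^2
 \quad\text{on}\quad Z=\{u:|t|\le8\rho,\ |u-o|\le\tau/8\}.
\]
Note that $Z\subseteq B(u_j,\tau_j/4)$. On $Z$ we have $\kappa t^2\le\theta\tau|t|/2$, and so
$\chi\le-\theta\tau|t|/2-\theta|u-o|^2$. On the other hand, $\chi(u_j)\ge-2\theta\tau\rho$. Therefore a maximizer $u'$ of
$\chi$ on $Z$ satisfies $|t(u')|\le4\rho$ and $|u'-o|\le\tau\sqrt{2/M}$. In particular, $B(u',2\rho)\subseteq Z$. The
polynomial
\[
 P'=P+\theta|u-o|^2-\kappa t^2+\chi(u')
\]
is above $g$ on $Z$, and equal to $g$ at $u'$. On $Z$, it also satisfies
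\begin{equation}\label{eq:nested}
 P'\ge P_j-14\theta\tau\rho\ge P_j-\theta\tau^2 .
\end{equation}

The new node has centre $u'$, polynomial $q'=q+R^2P'$, and radius $R'=R\rho/d$. In the original coordinates, its quadratic
part is $Q'=Q+Y$, where
\[
 Y=2\theta G-\kappa\,G^{1/2}cc^\top G^{1/2},\qquad -\kappa G\preceq Y\preceq\kappa G .
\]
So $Q'$ has level $i+1$. By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:comparable}
 G/(2d)\preceq G(Q+\lambda Y)\preceq2d\,G\qquad(0\le\lambda\le1).
\end{equation}
Hence the new ellipsoid lies in $B(u',2\rho)$, and we indeed have a node.

\smallskip
\textbf{(The two estimates)}
By~\eqref{eq:comparable}, the derivative of $\Psi(Q+\lambda Y)$ with respect to $\lambda$ is at most
$8d^2\theta-\kappa/(2d)=-24d^2\theta$. This proves the first estimate.

An index counted at $y$ for the new node satisfies $g_s\ge P'-\rho^2$ at a point of $Z$ on that fibre.
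By~\eqref{eq:nested}, it is present in ball $j$ at $y$. Since $-Q'_y\preceq-2Q_y$, the projection of the new ellipsoid contains
a ball of radius $R'/(2R)$. Also $\tau_j\le2Md\,R'/R$. Now~\eqref{eq:good} gives
\[
 \calN'\le(2R/R')^d\,\calN_j\le\Gamma\,\calN\,R'/R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
By assumption, $\phi$ is touched from above at $u_0$, on all of $\Omega$, by a polynomial $q_0$ with quadratic part
$Q_0=C|v|^2-\gamma|y|^2$. As $q_0-Q^+$ is concave, $\bar\phi\le q_0$. This gives a node of level $0$ and radius
$R_0=\sqrt\gamma\,r_0$. Apply Lemma~\ref{lem:zoom} as long as possible.

Every node has $Q\succeq-C\,\mathrm{Id}$ by Lemma~\ref{lem:touch}. Hence
\[
 \Psi(Q_0)-\Psi(Q)\le2d\log(1+C/\gamma)+d\log(C/\gamma)<L\theta .
\]
So the process stops before level $L$, at a node with $Q_v\preceq\gamma\,\mathrm{Id}$. By~\eqref{eq:crowding}, its radius satisfies
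$R\ge\nu R_0/(n\Gamma^L)$.

Let $u^*$ be its centre, $\ell=\nabla q(u^*)$, and $r=R/\sqrt{\bar C}$. Lemma~\ref{lem:touch} gives~\eqref{eq:global}. The ellipsoid
contains $u^*+(0,v)$ for $|v|\le r$, which gives~\eqref{eq:local} and $r\le r_0$. Finally, $2^L$, $\Gamma^L$ and $1/\nu$ are all at most
$(2C/\gamma)^{\poly(d)}$.
\end{proof}

\section{A Polynomial Grid Suffices}
\label{sec:grid}
We return to the typed arena of Section~\ref{sec:claims}, and fix $\epsilon\in(0,1)$. Balls are taken in the affine hull of $D$, which has
dimension $d-1$. Claims have squared norm at most $d$, and $D$ has diameter at most $d$.

To stay away from the boundary of $D$, we shrink it slightly. Let $\bar x$ be the claim with $p$ uniform and $z=(1/2,\dots,1/2)$, and put
\[
 Tx=x+\frac{\epsilon}{8d}(\bar x-x),\qquad\varrho=\frac{\epsilon}{8d^2}.
\]
Since $B(\bar x,1/d)\subseteq D$, for every $x\in D$ we have
\begin{equation}\label{eq:margin}
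 |y-Tx|\le\varrho\quad\Longrightarrow\quad y\in D\ \text{ and }\ \|y-x\|_1\le\epsilon .
\end{equation}
In particular, the concave functions $W(s,\cdot)$ are $(2/\varrho)$-Lipschitz within distance $\varrho/2$ of $T(D)$.

\begin{theorem}\label{thm:grid}
There is a bound $h_0=n^{-2}(\epsilon/d)^{\poly(d)}$ such that, for $h\le h_0$, the claim game $\calH(h,\epsilon)$ satisfies
$W(s,Tx)\ge1-\epsilon/2$ for all $s$ and all $x\in\Ach(s)$.
\end{theorem}

Suppose that the conclusion fails. We will locate a state of the claim game from which the controller can win with probability larger than its
value. We use the constants
\[
 \epsilon_0=\frac{\epsilon}{16d},\qquad\gamma=\frac{\epsilon_0}{2},\qquad
 \Lambda=2\Bigl(\frac{100}{\varrho}\Bigr)^2,\qquad r_0=\frac{\epsilon}{200\Lambda d}.
\]

\subsection{Choosing the State}
\begin{lemma}\label{lem:state}
Assume that $h\le\varrho/(100d)$ and that $W(s,Tx)<1-\epsilon/2$ for some $s$ and $x\in\Ach(s)$. Then there are a state $s^\circ$, a point
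$x^\circ\in T(\Ach(s^\circ))$, a grid claim $y^\circ$, a linear form $\ell^\circ$, and numbers
\[
 \Lambda\le\Lambda'\le(d/\epsilon)^{\poly(d)},\qquad r_0\ge r\ge(\epsilon/d)^{\poly(d)}/n,
\]
with the following properties, provided $h\le r/2$. Here $W^\circ=W(s^\circ,y^\circ)$, and $\err$ stands for a term $O(\Lambda'd^2h)$.
\begin{enumerate}
\item $W^\circ\le1-\epsilon/4+\err$, $|y^\circ-x^\circ|\le\varrho/10$, and $|\ell^\circ(X,0)|\le25\Lambda d|X|$ for all $X$.
\item If $x^\circ+X\in T(\Ach(s))$ and $y^\circ+Y\in D$, then
\[
 W(s,y^\circ+Y)\ge W^\circ+\ell^\circ(X,Y)+\epsilon_0|X|^2-\Lambda'|X-Y|^2-\err .
\]
\item If $x^\circ+X\in T(\Ach(s))$ and $|X|\le r/2$, then
\[
 W(s,y^\circ)\ge W^\circ+\ell^\circ(X,0)+\tfrac{\epsilon_0}2|X|^2-\err .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_s$ be the closure of $T(\Ach(s))$. It is nonempty, since claims with $z=0$ are achievable. Let $c_s$ be the concave envelope of the restriction
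of $\epsilon_0|\cdot|^2$ to $K_s$. It is defined on the convex hull of $K_s$, with values in $[0,\epsilon/16]$. On $\Omega=D\times B(0,4d)$, define
\[
 \phi_s(y,v)=1-W(s,y)+\max_{x}\bigl(c_s(x)-\Lambda|y+v-x|^2\bigr),
 \qquad\phi=\max_s\phi_s .
\]
Each $\phi_s$ is continuous and concave in $v$, and $\phi_s+C|\cdot|^2$ is convex for $C=2\Lambda$. Where $y$ is within $\varrho/2$ of $T(D)$, the function
$\phi$ is $20\Lambda d$-Lipschitz.

Let $u_0=(y_0,v_0)$ maximize $\phi-C|v|^2+\gamma|y|^2$. By assumption, the maximum exceeds $\epsilon/2$. Hence $\phi(u_0)>\epsilon/2-\epsilon/32$, and the two
quadratic penalties are at most $2$. So $|v_0|\le\varrho/100$, and $y_0+v_0$ is within $\varrho/100$ of $T(D)$. Thus Proposition~\ref{prop:contact} applies. It
gives $u^*=(y^*,v^*)$, $\ell$, $\mu'$, $\Lambda'$ and $r$. By the Lipschitz bound, $\phi(u^*)>\epsilon/3$ and $\|\ell\|\le20\Lambda d$.

Let $s^\circ$ and $x^*$ attain the maxima that define $\phi(u^*)$, and put $W^*=W(s^\circ,y^*)$. As $\phi(u^*)>0$, we have $|y^*+v^*-x^*|\le\varrho/100$. Hence
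$|y^*-x^*|\le\varrho/30$. Also $W^*\le1-\epsilon/4$.

Let $x^*+X$ be in the convex hull of $K_s$, and let $y^*+Y\in D$. Evaluate~\eqref{eq:global} at $u^*+(Y,X-Y)$, and bound the maximum in $\phi_s$ from below by
choosing $x=x^*+X$. The penalties cancel, and we get
\begin{multline}\label{eq:compare}
 W(s,y^*+Y)-W^*\ge c_s(x^*+X)-c_{s^\circ}(x^*)\\
 -\ell(Y,X-Y)-\Lambda'|X-Y|^2+\mu'|Y|^2 .
\end{multline}
If $Y=0$ and $|X|\le r$, then~\eqref{eq:local} gives the same inequality with $\gamma$ in place of $\Lambda'$.

We claim that $x^*\in K_{s^\circ}$ and $c_{s^\circ}(x^*)=\epsilon_0|x^*|^2$. There is a finitely supported random vector $X$ of mean $0$ with $x^*+X\in K_{s^\circ}$
and $c_{s^\circ}(x^*)=\expect[\epsilon_0|x^*+X|^2]$. By~\eqref{eq:margin}, $y^*+X\in D$. Take $s=s^\circ$ and $Y=X$ in~\eqref{eq:compare}, and average. Since
$W(s^\circ,\cdot)$ is concave, we obtain $0\ge\mu'\expect|X|^2$. So $X=0$, as claimed.

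Put $\ell^\circ(X,Y)=2\epsilon_0\,x^*\cdot X-\ell(Y,X-Y)$. As $c_s\ge\epsilon_0|\cdot|^2$ on $K_s$, properties 1--3 hold at $(x^*,y^*)$ with no error term, and
property 3 holds there for $|X|\le r$. Now choose $x^\circ\in T(\Ach(s^\circ))$ within $h$ of $x^*$, and a grid claim $y^\circ$ within $\sqrt d\,h$ of $y^*$. Moving the
base point to $(x^\circ,y^\circ)$ changes each term by $O(\Lambda'd^2h)$.
\end{proof}

\subsection{Following the Large Steps}
\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Assume that the conclusion fails, and take the objects given by Lemma~\ref{lem:state}. Put
\[
 K=24\Lambda'/\epsilon_0,\qquad r_2=r/4,\qquad r_1=r_2/(2K),\qquad\bar r=r_1/(2K).
\]
Apply Lemma~\ref{lem:martingale} to $T^{-1}x^\circ\in\Ach(s^\circ)$. This gives a strategy $\bar\sigma$ and claims $x_t$. Let $X_t=Tx_t-x^\circ$, so that $X_0=0$. We
describe a strategy for the claim game from $(s^\circ,y^\circ)$. During a first phase, it plays the actions of $\bar\sigma$ and keeps the claim $y^\circ$, except possibly
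in the last round.

\smallskip
\textbf{(One round of the phase)}
Suppose that the claim is $y^\circ$ and that $|X_t|<\bar r$. Write $\Delta=X_{t+1}-X_t=(\Delta^p,\Delta^z)$. In this paragraph and the next, probabilities are conditional on
the history and on an action $b$ of the adversary. Thus $\expect\Delta=0$, and $\Delta^p$ is a function of $a$ alone. Draw an independent $\omega$, uniform in $[0,1)$. Define the
events
\[
 B_1=\{|\Delta^p|\ge r_1\},\qquad B_2=B_1\cup\{|\Delta|\ge r_2\},
\]
and for $l=1,2$ put
\[
 \pi_l=\min(1,K\pr[B_l]),\qquad C_l=\{\omega<\pi_l\},\qquad A_l=B_l\cup C_l .
\]
Then $A_1\subseteq A_2$. We follow $\Delta^p$ on $A_1$ and $\Delta^z$ on $A_2$, with corrections that restore mean zero:
\begin{gather*}
 R^p=\one_{C_1}\,\expect[\Delta^p\one_{A_1}]/\pi_1,\qquad
 R^z=\one_{C_2}\,\expect[\Delta^z\one_{A_2}]/\pi_2,\\
 Y=(\Delta^p\one_{A_1}-R^p,\ \Delta^z\one_{A_2}-R^z).
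\end{gather*}
A correction is $0$ if the corresponding $\pi_l$ is $0$. We have $\expect Y=0$ for every $b$, and $Y=0$ outside $A_2$. The $p$-component of $Y$ depends only on $a$ and $\omega$.

We next estimate the error. Note that $\expect[\Delta\one_{A_l}]=(1-\pi_l)\expect[\Delta\one_{B_l}]$. So a correction vanishes unless $0<\pi_l=K\pr[B_l]<1$. Hence $R=(R^p,R^z)$
satisfies $|R|\le2d/K$, and Cauchy--Schwarz gives $\expect|R|^2\le\expect|\Delta|^2/K$. By Chebyshev's inequality,
\begin{equation}\label{eq:active}
 \pr[A_2]\le\frac{2K\,\expect|\Delta|^2}{r_1^2},\qquad
 \pr[A_2\setminus A_1]\le\frac{2K\,\expect|\Delta|^2}{r_2^2}.
\end{equation}
For the second bound, we used $\pi_2-\pi_1\le K\pr[B_2\setminus B_1]$. On $A_2$,
\[
 X_{t+1}-Y=X_t+R+(\Delta^p\one_{A_2\setminus A_1},0).
\]
This vector has norm at most $\bar r+2d/K+r_1\le\varrho/2$, so $y^\circ+Y\in D$ by~\eqref{eq:margin}. Moreover,
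\begin{equation}\label{eq:loss}
\begin{split}
 \Lambda'\,\expect\bigl[|X_{t+1}-Y|^2\one_{A_2}\bigr]
 &\le3\Lambda'\bigl(\bar r^2\pr[A_2]+\expect|R|^2+r_1^2\pr[A_2\setminus A_1]\bigr)\\
 &\le\frac{6\Lambda'}K\expect|\Delta|^2=\frac{\epsilon_0}4\expect|\Delta|^2 .
\end{split}
\end{equation}

Let the next claim be a random rounding of $y^\circ+Y$. Given $a$ and $\omega$, we can draw its $p$-component, together with its $z$-component for every pair $(b,s')$. This is a random
move, and its law is a split at $(s_t,y^\circ)$. The controller plays this split as a mixture of vertices. After the round, she draws $\omega$ from its conditional law given what has
happened. The phase ends if $A_2$ has occurred or if $|X_{t+1}|\ge\bar r$. She then switches to an almost optimal strategy from the current state.

\smallskip
\textbf{(The gain over the phase)}
Fix a strategy of the adversary. During the phase, the vertices and claims that he observes are side information in the sense of Section~\ref{sec:definitions}. So the underlying run, continued
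virtually with $\bar\sigma$ after the phase, has the law given by $\bar\sigma$ and some strategy in $\calA$. Thus Lemma~\ref{lem:martingale} applies to it.

Let $\vartheta\le\infty$ be the end of the phase, and let $y^\circ+Y_\vartheta$ be the claim at that time. If $\vartheta=\infty$, then $Y_\vartheta=0$ and $X_\vartheta$ denotes the limit. Both
stopped processes are bounded martingales. Hence
\[
 \expect[\ell^\circ(X_\vartheta,Y_\vartheta)]=0,\qquad
 V:=\expect|X_\vartheta|^2=\expect\sum_{t<\vartheta}|X_{t+1}-X_t|^2 .
\]
Let $Z$ be the value of the state reached at time $\vartheta$ if $\vartheta<\infty$, and the indicator of winning otherwise. Put
$Z_0=W^\circ+\ell^\circ(X_\vartheta,Y_\vartheta)+\frac{\epsilon_0}2|X_\vartheta|^2$. There are three cases.
\begin{itemize}
\item The phase ends with $A_2$. Property 2 of Lemma~\ref{lem:state} gives $Z\ge Z_0-\Lambda'|X_\vartheta-Y|^2-\err$, where $Y$ is the displacement before rounding.
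\item The phase ends without $A_2$. Then $Y_\vartheta=0$ and $|X_\vartheta|\le\bar r+r_2\le r/2$. Property 3 gives $Z\ge Z_0-\err$.
\item The phase never ends. Almost surely, the run honours $x_\infty$ up to $0$, and $|y^\circ-Tx_\infty|\le\varrho/10+\bar r\le\varrho$. By~\eqref{eq:margin}, it honours $y^\circ$ up to $\epsilon$, so
$Z=1$. Since $|X_\vartheta|\le r_0/4$, property 1 gives $Z\ge Z_0+\epsilon/8-\err$.
\end{itemize}
Taking expectations and summing~\eqref{eq:loss} over the rounds, we obtain
\[
 \expect Z\ge W^\circ+\frac{\epsilon_0}4V+\frac\epsilon8\,\pr[\vartheta=\infty]-\err .
\]
By~\eqref{eq:active} and Chebyshev's inequality, $\pr[\vartheta<\infty]\le2KV/r_1^2+V/\bar r^2\le2V/\bar r^2$. Therefore
\[
 \expect Z\ge W^\circ+\epsilon_0\bar r^2/8-\err .
\]
We have $\bar r\ge(\epsilon/d)^{\poly(d)}/n$ and $\err\le(d/\epsilon)^{\poly(d)}h$. So for a suitable $h_0=n^{-2}(\epsilon/d)^{\poly(d)}$, the conditions on $h$ in Lemma~\ref{lem:state} hold and
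$\err\le\epsilon_0\bar r^2/16$. The controller then wins from $(s^\circ,y^\circ)$ with probability at least $W^\circ+\epsilon_0\bar r^2/32$ against every adversary. This contradicts the definition of
$W^\circ$.
\end{proof}

\section{Quantitative Parity}
\label{sec:quantitative}

\subsection{Approximation Algorithm}
\begin{theorem}\label{thm:main}
Given an instance of the $\epsilon$-gap problem, let $\epsilon'=\epsilon/(8k^2)$. In time $(|\calM|/(\epsilon\eta))^{\poly(k,m)}$, one can construct an arena $\calH$ with a parity objective and an
initial state, whose value $W$ has the following properties.
\begin{enumerate}
\item If some $\sigma$ satisfies $\Val_j(\sigma)\ge\alpha_j$ for all $j$, then $W\ge1-\epsilon'$.
\item If $W>1-2\epsilon'$, then some $\sigma$ satisfies $\Val_j(\sigma)\ge\alpha_j-\epsilon$ for all $j$.
\end{enumerate}
If $\calM$ is turn-based, then so is $\calH$.
\end{theorem}
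\begin{proof}
Build the typed arena of Lemma~\ref{lem:preprocess}, with $n$ states and $d\le2k$. Let $x=(p,z)$, with $p$ uniform and $z_j=\max(0,\alpha_j-\epsilon/2)/(k|I|)$. We apply Section~\ref{sec:grid} with
$\epsilon'$ in place of $\epsilon$. Choose $h\le h_0$ of the form $n^{-2}(\epsilon'/d)^{\poly(d)}$, small enough that $\sqrt d\,h\le\epsilon'\varrho/4$. Let $\calH=\calH(h,\epsilon')$, using the variant of
Remark~\ref{rem:turn} if $\calM$ is turn-based. The initial claim is a grid claim $y$ within $\sqrt d\,h$ of $Tx$.

\textbf{(Completeness)}
Under the hypothesis of 1, the claim $x$ is achievable by Lemma~\ref{lem:preprocess}. Theorem~\ref{thm:grid} and the Lipschitz bound give $W\ge1-\epsilon'$.

\textbf{(Soundness)}
Suppose that $W>1-2\epsilon'$. By~\eqref{eq:margin}, $\|y-x\|_1\le\epsilon'$. So Lemma~\ref{lem:sound} gives $\sigma$ with $\sum_ip_i\expect^{\sigma^i,\tau}[f_{ij}]\ge z_j-4\epsilon'$ for all $j$ and
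$\tau$. By Lemma~\ref{lem:preprocess}, $\Val_j(\sigma)\ge\alpha_j-\epsilon/2-4k^2\epsilon'=\alpha_j-\epsilon$.

\textbf{(The objective)}
Under all strategies, the claim and the weight vector $w$ are almost surely eventually constant. By~\eqref{eq:payoff}, once they are fixed there are three possibilities. The claim is honoured up to $\epsilon'$
by all runs, by no run, or exactly by the runs in $\Phi$. We give the corresponding states priority $0$, priority $1$, or their original priority, respectively. This parity objective agrees almost surely with
the winning condition of $\calH$.

\textbf{(Size)}
There are at most $(1+1/h)^d$ grid claims. The function $\zeta$ in a move has at most $2m$ arguments, so there are at most $m(1+1/h)^{d(2m+1)}$ moves at a state. The polytope of splits is defined by nonnegativity
and at most $d(m+1)$ equations, so each vertex is supported on at most $d(m+1)$ moves. We enumerate the vertices by solving a linear system for each possible support. The stated bound follows.
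\end{proof}

\begin{corollary}\label{cor:memory}
In a turn-based MEG with a parity objective, suppose that some strategy has guarantees at least $(\alpha_j)_j$. Then there is a strategy with guarantees at least $(\alpha_j-\epsilon)_j$ in which each type uses a
stochastic Moore machine with $(|\calM|/(\epsilon\eta))^{\poly(k)}$ memory states.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:memoryless}, $\calH$ has a memoryless optimal strategy. The simulation in Lemma~\ref{lem:sound} then only has to store the current state of $\calH$ and the current move.
\end{proof}

\begin{corollary}\label{cor:fptas}
The $\epsilon$-gap problem can be solved in time $(|\calM|/(\epsilon\eta))^{\poly(k,m)}$. In particular, it is in EXPTIME. For fixed $k$ and $m$, it can be solved in time polynomial in $|\calM|$, $1/\epsilon$ and
$1/\eta$.
\end{corollary}
\begin{proof}
Approximate $W$ within $\epsilon'/4$ by Theorem~\ref{thm:solver}, and compare the result with $1-3\epsilon'/2$. For the EXPTIME bound, note that $k$, $m$, $\log(1/\epsilon)$ and $\log(1/\eta)$ are polynomial in
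$|\calM|$.
\end{proof}

\begin{remark}
Sections~\ref{sec:claims} and~\ref{sec:grid} only use that the payoffs are Borel and prefix-independent, and Lemma~\ref{lem:preprocess} works unchanged if each environment has its own objective $\Phi_e$. So the
reduction to the claim game also covers, for instance, mean-payoff thresholds. If each $\Phi_e$ is a reachability or safety objective, we can record in the state which of the $k$ target or unsafe sets have been
visited. The claim game is then again a parity game, and the three results above hold as stated.
\end{remark}

\subsection{Hardness}
A \emph{countdown game} is given by a finite graph with positive integer labels on its edges, an initial vertex, and an integer $c\ge1$, all in binary. In each round, player 1 chooses a label of an edge leaving the
current vertex, and player 2 chooses an outgoing edge with this label. Player 1 wins if the sum of the chosen labels becomes exactly $c$. Deciding the winner is EXPTIME-complete~\cite{JLS08}. We may assume that all
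labels are at most $c$.

\begin{theorem}\label{thm:hard}
The $\epsilon$-gap problem is EXPTIME-hard, even for turn-based MEGs with two environments, a reachability objective, and $|I|=|J|=1$.
\end{theorem}
\begin{proof}
We store the counter in the likelihood ratio of the two environments. Both have weight $1/2$. Let $\lambda=1/(8c^2)$. To \emph{exit} means to end the game by a fair coin toss between the target and a losing sink.

In the first round, the game exits with probability $c\lambda$ in environment 2, and with probability $0$ in environment 1. The players then play the countdown game, with the controller as player 1. After a move with label
$l$, the game exits with probability $l\lambda$ in environment 1, and with probability $0$ in environment 2. At any vertex, the controller may also \emph{stop}. The adversary then names an environment, and the target is
reached if and only if he is wrong.

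Two pure strategies determine a single path without exit. Its probabilities in the two environments are $x_1=\prod_t(1-l_t\lambda)$ and $x_2=1-c\lambda$, where the $l_t$ are the chosen labels. If the controller stops and the
adversary names the more likely environment, then she wins with probability
\[
 \frac{(1-x_1)+(1-x_2)}4+\frac{\min(x_1,x_2)}2=\frac12-\frac{|x_1-x_2|}4 .
\]
The same expression holds, with $x_1=0$, if she never stops. If she stops when the labels sum to $c'$, then $1-c'\lambda\le x_1\le e^{-c'\lambda}$. It follows that $|x_1-x_2|\le\lambda/16$ if $c'=c$, and that
$|x_1-x_2|\ge3\lambda/4$ otherwise.

If player 1 wins the countdown game, the controller can stop at sum $c$, and she guarantees $1/2-\lambda/64$. Otherwise, the adversary has a pure strategy that avoids the sum $c$. It holds every pure strategy, and hence
every strategy, to at most $1/2-3\lambda/16$. We take $\alpha=1/2-\lambda/64$ and $\epsilon=\lambda/8$.
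\end{proof}

With Corollary~\ref{cor:fptas}, this shows that the gap problem for MEGs is EXPTIME-complete. Since P differs from EXPTIME, no algorithm is polynomial in $|\calM|$, $\log(1/\epsilon)$ and $\log(1/\eta)$, even for two
environments. We do not know whether the dependence on $1/\eta$ alone, or that of the exponent on $m$, can be removed.

\end{document}
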